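\documentclass[11pt, a4paper]{amsart}

\usepackage{amssymb, amsmath}
\usepackage[left=3cm, right=3cm, top=2.8cm, bottom=2.8cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Bigwedge}{\bigwedge\nolimits}
\DeclareMathOperator{\HH}{HH}
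\DeclareMathOperator{\logHH}{logHH}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}

\title[The logarithmic HKR theorem by base change]
{The logarithmic Hochschild--Kostant--Rosenberg theorem by base change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives a short proof of the logarithmic Hochschild--Kostant--Rosenberg
theorem of Binda, Lundemo, Park, and {\O}stv{\ae}r. To any map of animated
pre-log rings we attach one map of animated commutative rings. After an extension
of scalars, its Hochschild homology becomes log Hochschild homology and its
cotangent complex becomes Gabber's cotangent complex. The logarithmic
HKR-filtration is therefore a base change of the ordinary one. The proof uses no
free pre-log algebras, bar constructions, or spectral sequences.
\end{abstract}

\maketitle
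\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $S\to E$ be a map of commutative rings. When it is smooth, the theorem of
Hochschild, Kostant, and Rosenberg \cite{HKR62} identifies the graded ring
$\HH_*(E/S)$ with $\Omega^*_{E/S}$. What survives for an arbitrary map is the
\emph{HKR-filtration} of $\HH(E/S)$, with graded pieces
$(\Bigwedge^i_E\bL_{E/S})[i]$ \cite[Proposition IV.4.1]{NS18}.

Rognes \cite{Rog09} extended Hochschild homology to pre-log rings. Binda,
Lundemo, Park, and {\O}stv{\ae}r recast his construction as the self-intersection
of a derived log diagonal, and showed that both statements have logarithmic
versions \cite[Theorem 1.1]{BLPO23}. Our aim is a simpler proof of their theorem.

\begin{theorem}[Theorem \ref{thm:filtration} and Corollary \ref{cor:hkr}]
\label{thm:main}
Let $(R,P)\to(A,M)$ be any map of animated pre-log rings, and let
$\bL_{(A,M)/(R,P)}$ be its Gabber cotangent complex. There is a separated
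descending filtration of $\logHH((A,M)/(R,P))$ whose $i$-th graded piece is
$(\Bigwedge^i_A\bL_{(A,M)/(R,P)})[i]$. If both pre-log rings are discrete and the
map is derived log smooth, then
\[
\Omega^*_{(A,M)/(R,P)}\cong\logHH_*((A,M)/(R,P))
\]
as graded commutative rings.
\end{theorem}

Derived log smoothness includes the condition that $\bL_{(A,M)/(R,P)}$ be a
projective $A$-module \cite[\S 4]{BLPO23}. We shall only need it to be flat.

\subsection{Reduction to ordinary Hochschild homology}
Let $\alpha\colon M\to(A,\cdot)$ be the structure map, and let $G$ be the derived
quotient $M^\gp/P^\gp$. We consider the map of $R$-algebras
\[
\theta\colon S:=R\otimes_{\bZ[P]}\bZ[M]\longrightarrow A[G],
\qquad m\longmapsto\alpha(m)\cdot[m],
\]
and the augmentation $A[G]\to A$ of the group ring. To see why $\theta$ is
relevant, suppose that everything is discrete. The module
$A\otimes_{A[G]}\Omega^1_{A[G]/S}$ is then the quotient of
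$\Omega^1_{A/R}\oplus(A\otimes_{\bZ}G)$ by the relations
\[
0=d\theta(m)=d\alpha(m)+\alpha(m)\,d[m].
\]
With $d\log m:=-d[m]$, this is Kato's presentation of the log differentials
\cite{Kat89}. The same extension of scalars recovers both of the derived objects
in Theorem \ref{thm:main}.

\begin{theorem}[Propositions \ref{prop:cotangent} and \ref{prop:hochschild}]
\label{thm:comparison}
For every map $(R,P)\to(A,M)$ of animated pre-log rings, there are natural
equivalences
\begin{align*}
\bL_{(A,M)/(R,P)}&\simeq A\otimes_{A[G]}\bL_{A[G]/S},\\
\logHH((A,M)/(R,P))&\simeq A\otimes_{A[G]}\HH(A[G]/S)
\end{align*}
of $A$-modules and of animated $A$-algebras, respectively.
\end{theorem}

The first formula is an application of the Yoneda lemma, and the second is a
rearrangement of pushouts. Theorem \ref{thm:main} follows by applying
$A\otimes_{A[G]}-$ to the ordinary HKR-filtration for $\theta$.

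The proof in \cite[\S 5]{BLPO23} instead repeats the classical argument for
pre-log rings. It compares $\logHH$ with Rognes' construction, computes with the
replete bar construction, determines $\pi_1\logHH$ by means of two spectral
sequences, proves the theorem for free pre-log algebras (using the ordinary HKR
theorem for the non-logarithmic variables), and left Kan extends from these.
Theorem \ref{thm:comparison} replaces all of these logarithmic steps. In
particular, we need not check that repletion commutes with sifted colimits. The
only Tor computation and the only Kan extension that remain are those in the
ordinary HKR-filtration, whose short construction we include as
Lemma \ref{lem:classical}.

\begin{remark}
The idea of treating log Hochschild homology as ordinary Hochschild homology over
a different base is due to Olsson \cite{Ols26}, whose work is the closest to
ours. For a log flat map of fine log schemes, he defines a log Hochschild
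homology relative to his stack of log structures \cite{Ols03}, relates it to the
log diagonal \cite[\S 4]{Ols26}, and proves an HKR theorem in the log smooth
case; see also Hablicsek--Herr--Leonardi \cite{HHL23}. In the situation of
\cite[\S 2]{Ols26}, the map $\Spec\theta$ is the pullback of
$\Spec A\to[\Spec S/\Spec\bZ[G]]$ to the atlas $\Spec S$. A variant of $\theta$
also occurs in Gillam's chart criterion for log flatness \cite{Gil16}.

Olsson's theory is tied to his own log cotangent complex, which differs from
Gabber's in general \cite{Ols05}. Stahl \cite{Sta26} constructs a comparison map
between the two Hochschild theories, starting from free pre-log algebras, and
conjectures a description of $\logHH$ by a derived stack of log structures.
Theorem \ref{thm:comparison} can be read as an analogue of that description on a
chart. The observation made here is that, once $G$ and $S$ are derived, the single
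map $\theta$ suffices, with no stacks, no descent, and no hypotheses on the
pre-log rings.
\end{remark}

\subsection{Notation and conventions}\label{subsec:conventions}
Rings and monoids are commutative and animated unless they are called discrete,
and all tensor products, limits, and colimits are derived. The subscript $X//Y$
indicates maps under $X$ and over $Y$. From \cite{BLPO23} we use only
definitions. We take the following foundational facts for granted.
\begin{enumerate}
\item Finite products and coproducts of monoids agree; we write $\oplus$ for both
and $0$ for the trivial monoid. Grouplike monoids are the same as connective
$\bZ$-modules, and group completion $(-)^\gp$ is left adjoint to their inclusion
\cite[\S 2]{SSV16}. The functor $\bZ[-]$ is left adjoint to $B\mapsto(B,\cdot)$.
\item The cotangent complex of a map of rings corepresents derivations, and maps
$R\to S\to E$ give a transitivity cofiber sequence
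$E\otimes_S\bL_{S/R}\to\bL_{E/R}\to\bL_{E/S}$ \cite[\S 25.3]{SAG}.
\item Derived exterior powers and their wedge products are extended by sifted
colimits from finite free modules over polynomial rings. They commute with
extension of scalars \cite[\S 25.2]{SAG}.
\end{enumerate}
A \emph{multiplicative filtration} of a $B$-algebra $H$ is a filtered
$\bE_\infty$-$B$-algebra $\cdots\to\Fil^1\to\Fil^0=H$. We put
$\gr^i=\Fil^i/\Fil^{i+1}$, and call the filtration \emph{separated} if
$\lim_i\Fil^i\simeq0$.

\section{Repletion and the twisted group ring}

We fix a map of pre-log rings $(R,P)\to(A,M)$ for the rest of the paper. In this
section we recall the shear description of the replete diagonal and use it to
define $\theta$.

\subsection{The shear map}
Put $N:=M\oplus_PM$, with fold map $\nabla\colon N\to M$. The \emph{repletion} of
$N$ is the pullback $N^\rep:=M\times_{M^\gp}N^\gp$. Let
\[
G:=(M\oplus_P0)^\gp\simeq M^\gp/P^\gp,
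\]
regarded as a monoid under $P$ by the zero map. The canonical map
$\gamma\colon M\to G$ is a map under $P$. We thus have two maps under $P$ and
over $M$,
\[
\sigma:=(\id,\gamma)\colon M\to M\oplus G
\qquad\text{and}\qquad
\iota:=(\id,0)\colon M\to M\oplus G.
\]
The next lemma is well known; see \cite[Lemma 3.11]{Rog09} and
\cite[Proposition 2.21]{BLPO23}.

\begin{lemma}\label{lem:shear}
There is an equivalence $N^\rep\simeq M\oplus G$ over $M$ under which
$N\to N^\rep$ is given by $\sigma$ on the first summand and by $\iota$ on the
second.
\end{lemma}

\begin{proof}
The cofiber of the second inclusion $M\to N$ is $M\oplus_P0$. Group completion
therefore gives a cofiber sequence of connective $\bZ$-modules
\[
M^\gp\longrightarrow N^\gp\xrightarrow{\ q\ }G,
\]
in which $q$ is induced by $\gamma$ on the first summand of $N$ and by zero on the
second. As $\nabla^\gp$ is a retraction of the left-hand map,
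$(\nabla^\gp,q)\colon N^\gp\to M^\gp\oplus G$ is an equivalence over $M^\gp$. Now
pull back along $M\to M^\gp$.
\end{proof}

\subsection{The twisted group ring}
For a ring $B$, write $B[G]:=B\otimes_{\bZ}\bZ[G]$. The functor
$R\otimes_{\bZ[P]}\bZ[-]$ from monoids under $P$ to $R$-algebras is a left
adjoint. It takes $M$, $N$, and $M\oplus G$ to
\[
S:=R\otimes_{\bZ[P]}\bZ[M],\qquad S\otimes_RS,\qquad\text{and}\qquad S[G].
\]
We keep the names $\sigma,\iota\colon S\to S[G]$ for the induced maps, so that
$\iota$ is the usual inclusion. Let $\bar\alpha\colon S\to A$ be adjoint to the
structure map $\alpha$.

\begin{definition}\label{def:theta}
The \emph{twisted group ring} is $A[G]$, made into an $S$-algebra by
\[
\theta\colon S\xrightarrow{\ \sigma\ }S[G]\xrightarrow{\ \bar\alpha[G]\ }A[G].
\]
We let $\epsilon\colon A[G]\to A$ be the map induced by $G\to0$.
\end{definition}

Since $\sigma$ is a map over $M$, we have $\epsilon\theta\simeq\bar\alpha$. Thus
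$\theta$ is a map of $R$-algebras over $A$.

\begin{example}
For $(R,0)\to(R[x],\bN)$ with $\alpha(1)=x$, the map $\theta$ is
$R[t]\to R[x,u^{\pm1}]$, $t\mapsto xu$. The target is a Laurent polynomial ring in
$u$ over the source, and $-du$ plays the role of $d\log x$. For the log point
$(k,0)\to(k,\bN)$ over a field, $\theta$ is $k[t]\to k[u^{\pm1}]$, $t\mapsto0$,
and Theorem \ref{thm:comparison} gives $\bL_{(k,\bN)/(k,0)}\simeq k\oplus k[1]$.
\end{example}

\section{Log derivations and the log cotangent complex}

We recall the universal property of Gabber's cotangent complex and prove the first
formula of Theorem \ref{thm:comparison}.

\subsection{Gabber's cotangent complex}
Let $J$ be a connective $A$-module, and let $s_0\colon A\to A\oplus J$ be the zero
section of the trivial square-zero extension. For an $R$-algebra $B$ over $A$, we
abbreviate
\[
\Der(B):=\Map_{R//A}(B,A\oplus J)\simeq\Map_A(A\otimes_B\bL_{B/R},J).
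\]
Let $U=1+J$ be the fiber of the map of monoids $(A\oplus J,\cdot)\to(A,\cdot)$. It
is grouplike. The map $s_0\alpha$ and the inclusion of $U$ make
$(A\oplus J,M\oplus U)$ a pre-log ring under and over $(A,M)$.

Gabber's complex $\bL_{(A,M)/(R,P)}$ is the connective $A$-module corepresenting
the space of \emph{log derivations}
\[
J\longmapsto\Map_{(R,P)//(A,M)}\bigl((A,M),(A\oplus J,M\oplus U)\bigr);
\]
see \cite[\S 4]{SSV16} and \cite[\S 3.3]{BLPO23}. A map of pre-log rings consists
of a map of rings, a map of monoids, and a homotopy making them compatible with
the structure maps. Hence the space of log derivations is the pullback of
\begin{equation}\label{eq:logder}
\Der(A)\xrightarrow{\ a\ }\Der(S)\xleftarrow{\ b\ }\Map_{P//M}(M,M\oplus U),
\end{equation}
where $a(s)=s\bar\alpha$, and $b$ composes with $M\oplus U\to(A\oplus J,\cdot)$
and passes to the adjoint.

\begin{proposition}\label{prop:cotangent}
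There is a natural equivalence of $A$-modules
\[
\bL_{(A,M)/(R,P)}\simeq A\otimes_{A[G]}\bL_{A[G]/S}.
\]
\end{proposition}

\begin{proof}
Regard $R[G]$ as an $R$-algebra over $A$ by the map that is trivial on $G$. There
are equivalences
\[
\Map_{P//M}(M,M\oplus U)\simeq\Map(M\oplus_P0,U)\simeq\Map(G,U)\simeq\Der(R[G]).
\]
The first holds because $M\oplus U$ is a product, the second because $U$ is
grouplike, and the third because $U$ is the fiber of
$(A\oplus J,\cdot)\to(A,\cdot)$. A map $\delta\colon G\to U$ corresponds to
$(\id\oplus\delta)\sigma$ on the left. So $b(\delta)$ is adjoint to
\begin{equation}\label{eq:b}
M\xrightarrow{\ \sigma\ }M\oplus G
\xrightarrow{\ s_0\alpha\,\cdot\,\delta\ }(A\oplus J,\cdot).
\end{equation}

Since $A[G]$ is the coproduct of $A$ and $R[G]$ in $R$-algebras over $A$,
restriction along $\theta$ is a map
\[
\theta^*\colon\Der(A)\times\Der(R[G])\simeq\Der(A[G])\longrightarrow\Der(S).
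\]
On the first factor it is $s\mapsto s\epsilon\theta\simeq s\bar\alpha$, which is
$a$. On the second factor it sends $\delta$ to the adjoint of \eqref{eq:b}, by the
definition of $\theta$, and so it is $b$. These identifications are natural in
$J$. By the Yoneda lemma and \eqref{eq:logder}, the module $\bL_{(A,M)/(R,P)}$ is
therefore the pushout of the two components $v,w$ of the map
\[
A\otimes_S\bL_{S/R}\longrightarrow A\otimes_{A[G]}\bL_{A[G]/R}
\simeq\bL_{A/R}\oplus\bigl(A\otimes_{R[G]}\bL_{R[G]/R}\bigr)
\]
induced by $\theta$. This pushout is the cofiber of $(v,-w)$, and changing the
sign of the second summand identifies it with the cofiber of $(v,w)$. By
transitivity for $R\to S\to A[G]$, that cofiber is $A\otimes_{A[G]}\bL_{A[G]/S}$.
\end{proof}

\begin{remark}
Pushout descriptions of the log cotangent complex of this kind appear in
\cite[\S 11]{Rog09} and \cite[\S 3]{BLPO23}. What we have added is that the two
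legs of the pushout together form the derivative of a map of rings.
\end{remark}

\section{Logarithmic Hochschild homology and its filtration}

We prove the second formula of Theorem \ref{thm:comparison} and deduce
Theorem \ref{thm:main}.

\subsection{Comparison with ordinary Hochschild homology}
For a map of rings $S\to E$, we have $\HH(E/S)=E\otimes_{E\otimes_SE}E$. The
logarithmic version replaces the diagonal by a derived form of the log diagonal of
Kato--Saito \cite[\S 4]{KS04}.

\begin{definition}[{\cite[Definition 5.3]{BLPO23}}]
Let $D:=(A\otimes_RA)\otimes_{\bZ[N]}\bZ[N^\rep]$, with the map $D\to A$ induced
by multiplication and by $N^\rep\to M$. Then
\[
\logHH((A,M)/(R,P)):=A\otimes_DA.
\]
\end{definition}

\begin{proposition}\label{prop:hochschild}
There is a natural equivalence of $A$-algebras
\[
\logHH((A,M)/(R,P))\simeq A\otimes_{A[G]}\HH(A[G]/S).
\]
\end{proposition}

\begin{proof}
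Write $E=A[G]$. The pushout defining $D$ is unchanged if we first apply
$R\otimes_{\bZ[P]}-$ to $\bZ[N]\to\bZ[N^\rep]$. By Lemma \ref{lem:shear}, the
resulting map is $(\sigma,\iota)\colon S\otimes_RS\to S[G]$. Hence, as
$R$-algebras over $A$,
\[
D\simeq(A\otimes_RA)\otimes_{S\otimes_RS}S[G]
\simeq A\otimes_{S,\sigma}S[G]\otimes_{\iota,S}A
\simeq A\otimes_{S,\theta}E,
\]
where the last term maps to $A$ by $(\id,\epsilon)$. In other words, $D\to A$ is
obtained from the multiplication $E\otimes_SE\to E$ by applying $A\otimes_E-$,
with $E$ acting on the first tensor factor. The functor $A\otimes_E-$ from
$E$-algebras to $A$-algebras preserves pushouts, so
\[
A\otimes_DA\simeq A\otimes_E(E\otimes_{E\otimes_SE}E)=A\otimes_E\HH(E/S).
\qedhere
\]
\end{proof}

\subsection{The logarithmic filtration}
The following contains the first assertion of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:filtration}
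The $A$-algebra $\logHH((A,M)/(R,P))$ has a natural separated multiplicative
filtration such that $\Fil^i$ is $i$-connective and
\[
\gr^i\simeq(\Bigwedge^i_A\bL_{(A,M)/(R,P)})[i],
\]
with the wedge product as multiplication on $\gr^*$. Its spectral sequence
\[
E^2_{p,q}=\pi_p(\Bigwedge^q_A\bL_{(A,M)/(R,P)})
\Longrightarrow\pi_{p+q}\logHH((A,M)/(R,P))
\]
converges strongly.
\end{theorem}

Before giving the proof, we derive the second assertion.

\begin{corollary}\label{cor:hkr}
Suppose that $(R,P)$ and $(A,M)$ are discrete and that $\bL_{(A,M)/(R,P)}$ is a
flat $A$-module in degree zero, as it is for a derived log smooth map. Then there
is a natural isomorphism of graded commutative $A$-algebras
\[
\Omega^*_{(A,M)/(R,P)}\cong\pi_*\logHH((A,M)/(R,P)).
\]
\end{corollary}

\begin{proof}
We have $\pi_0\bL_{(A,M)/(R,P)}\cong\Omega^1_{(A,M)/(R,P)}$, since both
corepresent log derivations into discrete modules. Derived and ordinary exterior
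powers agree on flat modules, these being filtered colimits of finite free ones.
Hence $\gr^i\simeq\Omega^i_{(A,M)/(R,P)}[i]$. Consider the maps
\[
\Omega^i_{(A,M)/(R,P)}\cong\pi_i\gr^i\longleftarrow\pi_i\Fil^i
\longrightarrow\pi_i\Fil^0.
\]
The left arrow is bijective because $\Fil^{i+1}$ is $(i+1)$-connective. The right
arrow is bijective because $\Fil^0/\Fil^i$ has homotopy only in degrees below $i$.
Summed over $i$, both are maps of graded $A$-algebras, as the filtration is
multiplicative.
\end{proof}

\subsection{The ordinary filtration}
For completeness we recall the standard construction in the absence of log
structures, following \cite[Proposition IV.4.1]{NS18} and \cite[\S 2.2]{BMS19}.

\begin{lemma}\label{lem:classical}
For any map of rings $S\to E$, the $E$-algebra $\HH(E/S)$ has a natural
multiplicative filtration such that $\Fil^i$ is $i$-connective and
$\gr^i\simeq(\Bigwedge^i_E\bL_{E/S})[i]$, with the wedge product as multiplication
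on $\gr^*$.
\end{lemma}

\begin{proof}
Suppose first that $S=\bZ[x_1,\dots,x_m]$ and $E=S[y_1,\dots,y_n]$. The kernel $I$
of $E\otimes_SE\to E$ is generated by the regular sequence
$(1\otimes y_j-y_j\otimes1)_j$. The Koszul complex shows that $\pi_*\HH(E/S)$ is
the exterior algebra on $\pi_1\HH(E/S)=I/I^2=\Omega^1_{E/S}$. So the Whitehead
tower $\Fil^i=\tau_{\geq i}\HH(E/S)$, which is natural and multiplicative, has the
stated properties.

Maps of this form are compact projective generators of the $\infty$-category of
maps of rings. The filtration thus extends uniquely to a functor preserving sifted
colimits \cite[\S 5.5.8]{HTT}. Sifted colimits of filtered algebras are computed
termwise, and they preserve cofibers and connectivity. Since $\HH(E/S)$ and
$\Bigwedge^i_E\bL_{E/S}$ commute with sifted colimits in the map $S\to E$, the
stated properties hold in general.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:filtration}]
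Apply Lemma \ref{lem:classical} to $\theta\colon S\to E=A[G]$, and set
\[
\Fil^i:=A\otimes_E\Fil^i\HH(E/S).
\]
The functor $A\otimes_E-$ is exact and symmetric monoidal, and it preserves
connectivity. By Proposition \ref{prop:hochschild}, we obtain a multiplicative
filtration of $\logHH((A,M)/(R,P))$ in which $\Fil^i$ is $i$-connective. By
\S\ref{subsec:conventions}(3) and Proposition \ref{prop:cotangent},
\[
\gr^i\simeq A\otimes_E(\Bigwedge^i_E\bL_{E/S})[i]
\simeq\bigl(\Bigwedge^i_A(A\otimes_E\bL_{E/S})\bigr)[i]
\simeq(\Bigwedge^i_A\bL_{(A,M)/(R,P)})[i],
\]
compatibly with wedge products. Finally, $\pi_n\Fil^i=0$ for $i>n$. This gives
$\lim_i\Fil^i\simeq0$ by the Milnor sequence, as well as the strong convergence of
the spectral sequence.
\end{proof}

\begin{remark}
The filtration just constructed is that of \cite[Theorem 5.15]{BLPO23}. Indeed,
the formation of $S$ and $A[G]$ commutes with colimits, so our filtration commutes
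with sifted colimits. On a free pre-log algebra over a discrete base it is the
Whitehead tower, by the proof of Corollary \ref{cor:hkr}. These two properties
characterize the left Kan extension used there.
\end{remark}

\end{document}
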